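\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the min-entropy rate $4/9$ for the paraboloid extractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Lewko stated that the polynomial $x\cdot y+(x\cdot x)(y\cdot y)$ on $\mathbb{F}_p^3\times\mathbb{F}_p^3$ gives a two-source extractor with exponentially small error at every min-entropy rate above $4/9$. The argument rested on an additive energy estimate, derived from point-plane incidence theory, which has since turned out to be incorrect.

We give a short, self-contained proof of the full statement. The idea is to slice each source by the planes orthogonal to a well-chosen isotropic vector. Over each such plane the paraboloid projects linearly onto a parabola. The resulting planar problem needs only one interpolating polynomial and one determinant, following Lewko's recent approach to the Szemer\'edi--Trotter theorem.
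\end{abstract}

\section{Introduction}

No fixed rule can turn every weak source of randomness into a fair bit, since any rule is constant on half of its inputs. With two independent sources the task becomes possible, and the problem is to find an explicit rule.

A random variable $X$ with values in a finite set $\Omega$ has \emph{min-entropy rate} at least $\alpha$ if $\PP[X=x]\le|\Omega|^{-\alpha}$ for all $x$. The statistical distance of a random sign $B$ from a uniform sign is $SD(B):=\frac12|\EE B|$. A family of maps $Ext:\Omega\times\Omega\to\{\pm1\}$ is a two-source extractor with \emph{rate near $\alpha$} and \emph{exponentially small error} if for each $\alpha'>\alpha$ there is a $\delta>0$ such that $SD(Ext(X,Y))=O(|\Omega|^{-\delta})$ for all independent $X,Y$ of rate at least $\alpha'$.

Chor and Goldreich \cite{CG} reached rate near $1/2$ with the inner product, and Bourgain \cite{B} passed below $1/2$ by first lifting the sources to a quadric. Chattopadhyay and Zuckerman \cite{CZ} handled polylogarithmic min-entropy, with larger error. Very recently Li \cite{Li} and Lewko \cite{LV} obtained exponentially small error at every positive rate, using other constructions.

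We are concerned with the following map. Let $F$ be the field of prime order $p$. Let $\rho:F\to\{\pm1\}$ equal $1$ on the residues $0\le t<p/2$ and $-1$ on the others. For odd $p$ this is the sign of $\sin(2\pi t/p)$, with $\rho(0)=1$. For vectors $x,y$ over $F$ put
$$Ext(x,y):=\rho\bigl(x\cdot y+(x\cdot x)(y\cdot y)\bigr).$$
Our goal is the main theorem of \cite{L49} (Theorem 3 there), which we prove with an explicit error.

\begin{theorem}\label{thm:main}
Let $0<\eta\le 1/10$ and let $p$ be any prime. If $X,Y$ are independent sources on $F^3$ of min-entropy rate at least $\frac49+\eta$, then
$$SD(Ext(X,Y))\lesssim_\eta p^{-\eta^3/10}.$$
Thus $Ext$ is an extractor on $F^3\times F^3$ with rate near $4/9$ and exponentially small error.
\end{theorem}

In \cite{L49} this rate is deduced from an energy estimate of Rudnev and Shkredov \cite[Lemma 4]{RS}, which draws on Rudnev's point-plane theorem and so on the work of Guth, Katz and Koll\'ar. Lewko has since pointed out that this estimate is incorrect (see the introductions of \cite{LST,LV}, and Remark~\ref{rem} below). We are not aware of a corrected proof of the theorem in the literature.

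The same tools quickly give the other theorem of \cite{L49}, with $3/8$ in place of $21/44$. This improvement is due to Lewko \cite[Remark 7]{LST}, and we include it only for completeness.

\begin{theorem}\label{thm:plane}
Let $0<\eta\le1/10$ and suppose that $-1$ is not a square in $F$. If $X,Y$ are independent sources on $F^2$ of min-entropy rate at least $\frac38+\eta$, then $SD(Ext(X,Y))\lesssim_\eta p^{-\eta/5}$.
\end{theorem}

Here is the plan for Theorem~\ref{thm:main}. By Bourgain's argument, it suffices to show that a suitable signed sum of lifted samples $(x,x\cdot x)$ is spread over more than $p^2$ points of $F^4$. Think of the source as a set of slightly more than $p^{4/3}$ points. Choose $v\ne0$ with $v\cdot v=0$, and cut the source into the $p$ slices $v\cdot x=c$. A typical lifted slice projects linearly onto more than $p^{1/3}$ points of a parabola. Sums of several such points are spread over more than $(p^{1/3})^3=p$ values. Adding samples from unrelated slices moves the sum among $p$ parallel hyperplanes, which supplies the second factor of $p$.

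This slicing argument is the new step. Isotropic subspaces were used earlier, in \cite{LK}, to lower the dimension in the restriction problem for the paraboloid. The planar part of our proof is adapted from \cite{LST}. Lemma~\ref{lem:rich} is a form of the Szemer\'edi--Trotter theorem of Lewko \cite{LST} and Miao and Xie \cite{MX} (see also \cite{Yu}). We prove it by Lewko's interpolation argument, with a Sylvester determinant in place of his multiplicity lemma. The idea of iterating such a bound on the parabola appears in \cite[Lemma 6]{LST}. We iterate on sets instead of moments, which avoids weighted incidences. The proof of Theorem~\ref{thm:main} assumes only textbook algebra, and uses no incidence theorem in space and no dyadic decomposition.

\begin{remark}\label{rem}
Let $p$ be odd. Take independent vectors $v,w\in F^3$ with $v\cdot v=v\cdot w=0$, so that $\kappa:=w\cdot w\ne0$. For $x=av+tw$ and $y=a'v+\kappa^{-1}t'w$ we have
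$$x\cdot y+(x\cdot x)(y\cdot y)=tt'+(tt')^2.$$
Taking $a,a'$ uniform shows that Theorem~\ref{thm:main} contains the rate near $1/3$ for Bourgain's scalar extractor, first proved in \cite[Corollary 5]{LST}. So every proof must deal with the parabola. The same plane shows why the energy estimate fails. The lift of $A=\{av+tw:a\in F,\ t\in R\}$ has at least $p^3|R|^2$ additive quadruples. When $|R|=\lceil p^{1/3}\rceil$ this is of order $|A|^{11/4}$, whereas \cite{L49} uses the bound $O(|A|^{5/2})$.
\end{remark}

\section{Notation and Preliminaries}

We fix $0<\eta\le1/10$ and write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $\eta$. Since $SD\le1$, we may assume that $p$ is odd and large in terms of $\eta$. Put
$$e(t):=e^{2\pi it/p},\qquad M(x):=(x,x\cdot x),\qquad \gamma(t):=(t,t^2),$$
so that $Ext(x,y)=\rho(M(x)\cdot M(y))$.

Let $U$ be a random vector in $F^n$ and $U'$ an independent copy. We write $\phi_U(\xi):=\EE\,e(\xi\cdot U)$. Parseval's identity gives $\sum_\xi|\phi_U(\xi)|^2=p^n\,\PP[U=U']$. For $S\subseteq F^n$ and $u\in F^n$, Cauchy--Schwarz gives
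\begin{equation}\label{eq:cs}
\PP[U\in S]^2\le|S|\,\PP[U=U'],\qquad \PP[U-U'=u]\le\PP[U=U'].
\end{equation}
We call a random vector $Z$ in $F^n$ an \emph{$s$-majorant} of $U$ if $\phi_Z(\xi)$ is real and $\phi_Z(\xi)\ge|\phi_U(\xi)|^s$ for every $\xi$. For example, $U-U'$ is a $2$-majorant of $U$.

A nonzero $v\in F^3$ is \emph{isotropic} if $v\cdot v=0$. A nonsingular conic in the projective plane over $F$ has $p+1$ points, at most two of them on any line. Hence there are $p+1$ isotropic directions, and each nonzero vector is orthogonal to at most two of them.

\section{Estimates}

The first two lemmas are the standard reduction of \cite{B,CG}.

\begin{lemma}\label{lem:bit}
For every random variable $T$ in $F$,
$$SD(\rho(T))\lesssim p^{-1}+\log p\,\max_{\lambda\ne0}|\EE\,e(\lambda T)|.$$
\end{lemma}

\begin{proof}
Write $\rho(t)=\sum_{|\lambda|<p/2}c_\lambda e(\lambda t)$. Then $c_0=1/p$. For $\lambda\ne0$, summing a geometric series gives $|c_\lambda|\le 2/(p|\sin(\pi\lambda/p)|)\le1/|\lambda|$. Now take expectations.
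\end{proof}

\begin{lemma}\label{lem:holder}
Let $U,V$ be independent random vectors in $F^n$ with $s$-majorants $Z,W$, where $s\ge1$. Suppose that $\PP[Z\in S]\le\epsilon$ and $\PP[W\in S]\le\epsilon$ whenever $|S|\le p^{n/2+\eta}$. Then for $\lambda\neq0$,
$$|\EE\,e(\lambda U\cdot V)|^{s^2}\le2\epsilon+p^{-\eta}.$$
\end{lemma}

\begin{proof}
Take all four vectors independent. By H\"older's inequality,
$$|\EE\,e(\lambda U\cdot V)|^s\le\EE|\phi_U(\lambda V)|^s\le\EE\,\phi_Z(\lambda V)=\EE\,e(\lambda Z\cdot V).$$
The same step replaces $V$ by $W$, so $|\EE\,e(\lambda U\cdot V)|^{s^2}\le\EE\,e(\lambda Z\cdot W)$.

Let $f,g$ be the mass functions of $Z,W$ with all values above $p^{-n/2-\eta}$ replaced by $0$. In each case at most $p^{n/2+\eta}$ values are changed, so at most $\epsilon$ of the mass is lost. Also $\|f\|_2^2,\|g\|_2^2\le p^{-n/2-\eta}$. By Cauchy--Schwarz and Parseval,
\[
\EE\,e(\lambda Z\cdot W)\le2\epsilon+\Bigl|\sum_{x,y}f(x)g(y)e(\lambda x\cdot y)\Bigr|\le2\epsilon+p^{n/2}\|f\|_2\|g\|_2\le2\epsilon+p^{-\eta}.\qedhere
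\]
\end{proof}

Our task is therefore to find a majorant of $M(X)$ that rarely falls in any given set of size $p^{2+\eta}$. We begin in the plane.

\begin{lemma}\label{lem:rich}
Consider $m$ distinct non-vertical lines in $F^2$, and let $h\ge1$ be an integer with $2m<hp$. At most $2m/h+8m^2/h^3$ points lie on more than $2h$ of the lines.
\end{lemma}

\begin{proof}
Call these points rich, and let $d:=\lfloor2m/h\rfloor<p$. There is a nonzero $G\in F[x,y,z]$, of total degree at most $d$ in $x,y$ and of degree at most $h$ in $z$, such that
\begin{equation}\label{eq:vanish}
G(x,ax+b,a)=0\ \text{ in }F[x]\qquad\text{for each given line }y=ax+b.
\end{equation}
Indeed, this imposes $m(d+1)$ linear conditions on $(h+1)(d+1)(d+2)/2>m(d+1)$ coefficients. Deleting repeated irreducible factors preserves \eqref{eq:vanish} and the degree bounds, so we may take $G$ squarefree.

Let $q=(q_1,q_2)$ be rich. The coefficient of $u^j$ in $G(q_1+u,q_2+zu,z)$ is a polynomial in $z$ of degree at most $h+j$. By \eqref{eq:vanish} it vanishes at the slope of every given line through $q$. There are more than $2h$ such slopes, so this coefficient is zero for all $j\le h$. To restate this, put
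$$K:=F(z),\qquad H(x,b):=G(x,zx+b,z)\in K[x,b],\qquad b_q:=q_2-zq_1\in K,$$
where $b$ is now an indeterminate. Substituting $u=x-q_1$, we have shown that
\begin{equation}\label{eq:root}
(x-q_1)^{h+1}\ \text{ divides }\ H(x,b_q).
\end{equation}
Distinct points $q$ give distinct elements $b_q$, and $H$ is nonzero of degree at most $d$ in $x,b$. Hence at most $d$ points $q$ have $H(x,b_q)=0$ identically. It suffices to show that there are at most $2d^2/h$ other rich points. If there are any, then $n:=\deg_xH>h$ by \eqref{eq:root}.

The substitution $y=zx+b$ is invertible, so $H$ is squarefree in $F[x,b,z]$. By Gauss's lemma it is squarefree in $K(b)[x]$. Its irreducible factors there have degree less than $p$, and so have nonzero derivative. Therefore $H$ and $\partial_xH$ are coprime in $K(b)[x]$. It follows that the Sylvester map
$$(P,Q)\mapsto PH+Q\,\partial_xH,\qquad \deg_xP<n-1,\quad\deg_xQ<n,$$
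into the polynomials of degree less than $2n-1$ in $x$ is injective. Its matrix is square of order $2n-1$, with entries in $K[b]$ of degree at most $d$. Its determinant $\Delta\in K[b]$ is thus nonzero and has degree at most $2d^2$.

When $b=b_q$ for a rich point $q$, every polynomial in the image is divisible by $(x-q_1)^h$, by \eqref{eq:root}. So the matrix has corank at least $h$ at $b_q$. After row operations over $K$, it has $h$ rows divisible by $b-b_q$. Hence $(b-b_q)^h$ divides $\Delta$, and this can happen for at most $2d^2/h$ points $q$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main} we set
$$N:=p^{4/3+3\eta},\qquad h:=\lceil p^{1/3+\eta}\rceil,\qquad k:=\lceil1/\eta\rceil+3.$$
Note that $p\le N\le p^2$. A source on $F^3$ has rate at least $\frac49+\eta$ exactly when its point masses are at most $1/N$.

\begin{lemma}\label{lem:parabola}
Let $T_1,\dots,T_k$ be independent copies of a random variable $T$ in $F$, and let $\theta:=\max_{|R|\le2h}\PP[T\in R]$. If $S\subseteq F^2$ and $|S|\le p^{1+2\eta}$, then
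$$\PP[\gamma(T_1)+\dots+\gamma(T_k)\in S]\le k\theta.$$
\end{lemma}

\begin{proof}
Let $S'$ be the set of $u\in F^2$ such that $u+\gamma(t)\in S$ for more than $2h$ values of $t$. If $u+\gamma(t)=(\alpha,\beta)$, then the point $(u_1,u_2+u_1^2)$ lies on the line $y=2\alpha x+\beta-\alpha^2$. Distinct $u$ give distinct points, and distinct $(\alpha,\beta)$ give distinct lines. Since $2|S|<hp$, Lemma~\ref{lem:rich} yields
$$|S'|\le\bigl(2/h+8|S|/h^3\bigr)|S|\le10p^{-\eta}|S|.$$
Write $U_j:=\gamma(T_1)+\dots+\gamma(T_j)$, with $U_0=0$. Conditioning on $U_{j-1}$ gives
$$\PP[U_j\in S]\le\theta+\PP[U_{j-1}\in S'].$$
Apply this for $j=k,k-1,\dots,1$ to the sets $S,S',S'',\dots$ in turn. The set left after $k$ steps has size at most $(10p^{-\eta})^kp^{1+2\eta}\le10^kp^{-\eta}<1$, so it is empty.
\end{proof}

Next we choose the direction in which to slice, by the usual second moment argument for projections.

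\begin{lemma}\label{lem:direction}
Let $X$ be a source on $F^3$ with point masses at most $1/N$, and let $X'$ be an independent copy. There is an isotropic $v$ such that
$$\PP[v\cdot X=v\cdot X']\le 6/p\qquad\text{and}\qquad\PP[X-X'\in Fv]\le6/N.$$
\end{lemma}

\begin{proof}
Average over the $p+1$ isotropic directions, using $\PP[X=X']\le1/N$. A nonzero vector is orthogonal to at most two of these directions. Applying this fact to $X-X'$ gives
$$\EE_v\,\PP[v\cdot X=v\cdot X']\le\frac1N+\frac2{p+1}\le\frac3p.$$
Applying it to the frequencies $\xi\ne0$, and using Parseval, gives
$$\EE_v\,\PP[X-X'\in Fv]=\EE_v\,\frac1{p^2}\sum_{\xi:\ \xi\cdot v=0}|\phi_X(\xi)|^2\le\frac1{p^2}\Bigl(1+\frac2{p+1}\cdot\frac{p^3}N\Bigr)\le\frac3N.$$
So some $v$ satisfies $p\,\PP[v\cdot X=v\cdot X']+N\,\PP[X-X'\in Fv]\le6$.
\end{proof}

Lemmas~\ref{lem:parabola} and~\ref{lem:direction} together produce the majorant.

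\begin{proposition}\label{prop:slice}
Let $X$ be a source on $F^3$ with point masses at most $1/N$. Then $M(X)$ has a $(2k+2)$-majorant $Z$ such that $\PP[Z\in S]\le(5k+6)p^{-\eta}$ for all $S\subseteq F^4$ with $|S|\le p^{2+\eta}$.
\end{proposition}

\begin{proof}
Take $v$ from Lemma~\ref{lem:direction} and extend it to a basis $v,w$ of $v^\perp$. The quadratic form $(w\cdot w)(x\cdot x)-(w\cdot x)^2$ vanishes identically when $x=av+tw$. It therefore equals $(v\cdot x)L(x)$ for some linear form $L$. For $c\in F$ define a linear map $\pi_c:F^3\times F\to F^2$ by
$$\pi_c(x,\tau):=\bigl(w\cdot x,\ (w\cdot w)\tau-cL(x)\bigr).$$
Then
\begin{equation}\label{eq:project}
\pi_c(M(x))=\gamma(w\cdot x)\qquad\text{whenever }v\cdot x=c.
\end{equation}

Let $X,X',C$ be independent, where $X'$ is a copy of $X$ and $C$ is a copy of $v\cdot X$. Given these, with $C=c$, draw $X_1,X_1',\dots,X_k,X_k'$ independently from the law of $X$ conditioned on $v\cdot X=c$. Set
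$$Z:=M(X)-M(X')+\sum_{i=1}^k\bigl(M(X_i)-M(X_i')\bigr).$$
Since $X_1$ has the same law as $X$, H\"older's inequality gives
$$\phi_Z(\xi)=|\phi_{M(X)}(\xi)|^2\;\EE\Bigl|\EE\bigl[e(\xi\cdot M(X_1))\bigm|C\bigr]\Bigr|^{2k}\ge|\phi_{M(X)}(\xi)|^{2k+2}.$$
So $Z$ is a $(2k+2)$-majorant of $M(X)$.

Now split $S$ into the slices $S_g:=\{(x,\tau)\in S:v\cdot x=g\}$. If $Z\in S$, then $Z\in S_D$, where $D:=v\cdot X-v\cdot X'$. At most $p^{1-\eta}$ slices have more than $p^{1+2\eta}$ elements. By \eqref{eq:cs} and Lemma~\ref{lem:direction}, $D$ takes each value with probability at most $6/p$. Hence $|S_D|\le p^{1+2\eta}$ except with probability at most $6p^{-\eta}$.

Condition on values of $X,X'$ for which this bound holds, on $C=c$, and on all the $X_i'$. By \eqref{eq:project}, the event $Z\in S$ forces $\sum_i\gamma(w\cdot X_i)$ into a fixed translate of $\pi_c(S_D)$. By Lemma~\ref{lem:parabola} this has probability at most $k\theta_c$, where
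$$\theta_c:=\max_{|R|\le2h}\PP[w\cdot X\in R\mid v\cdot X=c].$$
Thus $\PP[Z\in S]\le6p^{-\eta}+k\,\EE\,\theta_C$.

Finally, let $R_c$ attain the maximum defining $\theta_c$. Then $\EE\,\theta_C$ is the probability that the pair $(v\cdot X,w\cdot X)$ lies in $\bigcup_c\{c\}\times R_c$, a set of size at most $2hp\le4p^{4/3+\eta}$. The vectors $X$ and $X'$ give the same pair exactly when $X-X'\in(v^\perp)^\perp=Fv$. So \eqref{eq:cs} and Lemma~\ref{lem:direction} give
\[
\EE\,\theta_C\le\bigl(4p^{4/3+\eta}\cdot6/N\bigr)^{1/2}\le5p^{-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:slice} to $X$ and to $Y$. Then apply Lemma~\ref{lem:holder} with $n=4$ and $s=2k+2\le2/\eta+10\le3/\eta$. For every $\lambda\ne0$ we obtain
$$|\EE\,e(\lambda M(X)\cdot M(Y))|\lesssim p^{-\eta/s^2}\le p^{-\eta^3/9}.$$
Lemma~\ref{lem:bit} now gives $SD(Ext(X,Y))\lesssim p^{-\eta^3/10}$.
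\end{proof}

For Theorem~\ref{thm:plane} the slicing is replaced by Pach and Sharir's count of right angles \cite{PS}, which was brought to this setting in \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $m:=\lfloor p^{3/4+2\eta}\rfloor<p/2$. A distribution with point masses at most $1/m$ is a convex combination of uniform distributions on $m$-element sets. So we may assume that $X$ is uniform on such a set $A$, and likewise for $Y$.

For $r\ge2$, there are $O(m/r+m^2/r^3)$ lines containing at least $r$ points of $A$. This is clear for $r=2$ and for vertical lines. Otherwise apply Lemma~\ref{lem:rich}, with $h=\lfloor(r-1)/2\rfloor$, to the dual lines $y=-a_1x+a_2$ for $a\in A$.

A solution of $M(a)-M(b)=M(d)-M(c)$ in $A$ is determined by $(a,b,c)$ and satisfies $(a-b)\cdot(c-b)=0$. At most $2m^2$ of these triples have $b\in\{a,c\}$. For the others we may assume, losing a factor of $2$, that the line $\ell$ through $a,b$ contains at least as many points of $A$ as the line through $b,c$. A line $\ell$ with $r$ points of $A$ then accounts for at most $r^3$ triples. It also accounts for at most $mr$ triples, since $b$ is the foot of the perpendicular from $c$ to $\ell$, which is unique because $-1$ is not a square. As $(m/r+m^2/r^3)\min(r^3,mr)\le2m^2$, summing over dyadic ranges of $r$ gives $O(m^2\log m)$ solutions.

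By \eqref{eq:cs}, the $2$-majorant $Z=M(X)-M(X')$ therefore satisfies
$$\PP[Z\in S]\lesssim\bigl(|S|\,m^{-2}\log m\bigr)^{1/2}\lesssim p^{-\eta}\qquad\text{for }|S|\le p^{3/2+\eta}.$$
The same holds for $Y$. Lemma~\ref{lem:holder} with $n=3$ and $s=2$, followed by Lemma~\ref{lem:bit}, gives $SD(Ext(X,Y))\lesssim p^{-\eta/4}\log p\lesssim p^{-\eta/5}$.
\end{proof}

\end{document}
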